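# Products of spherical modules in type A: a correction and a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bravi and Gandini stated a rule for multiplying irreducible submodules of $\mathbb C[G/K]$ when the spherical root system has type A. Their main theorem is false as stated. We prove a corrected form of its unconditional part using one Gaussian integral, and we find all the exceptions. A short lemma on differential operators proves the rule for the symmetric spaces of higher rank without Stanley's conjecture. For $SL_{2n+1}/Sp_{2n}$ we prove only one of the two implications.

## 1. Results

Let $G$ be a simple complex group and $X=G/K$ an affine spherical variety, so that $\mathbb C[X]=\bigoplus E(\lambda)$ with $E(\lambda)\simeq V(\lambda)$. The differences $\lambda+\mu-\nu$ with $E(\nu)\subset E(\lambda)E(\mu)$ generate a free monoid. Its basis $\Delta^{\rm n}$ is the base of a root system $\Phi^{\rm n}$.

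Bravi and Gandini [BG] attach to $X$ a reductive group $G_X$, with irreducible modules $V_X(\lambda)$. Its simple roots are the elements of $\Delta^{\rm n}$, except that a doubled simple root of $G$ is halved if it pairs evenly with all coroots of $\Phi^{\rm n}$. Its coroots are $2(\cdot,\sigma)/(\sigma,\sigma)$. Its character lattice is generated by its roots and the highest weights of $\mathbb C[X]$. Their rule is

$$E(\nu)\subset E(\lambda)E(\mu)\iff V_X(\nu)\subset V_X(\lambda)\otimes V_X(\mu)\ \text{ and }\ \lambda+\mu-\nu\in\mathbb N\Delta^{\rm n}.\tag{R}$$

For $\Phi^{\rm n}$ of type A and $X\ne F_4/Spin_9$, their Theorem 1.2 asserts:

- **(i)** (R) holds if $\Phi^{\rm n}$ is a sum of systems of rank one.
- **(ii)** (R) holds if Stanley's conjecture on Jack functions [St, Conjecture 8.3] is true.

### The spaces

We may assume that $K$ is connected. Indeed, $N_G(K^\circ)/K^\circ$ is abelian [BrP], so $N_G(K)=N_G(K^\circ)$, and $\Delta^{\rm n}$ depends only on this normalizer [Kn]. Both sides of (R) for $G/K$ are therefore restrictions of those for $G/K^\circ$.

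Up to isogeny and automorphisms, the nontrivial spaces of type A are the following. As in [BG], the classification, highest weights and spherical roots are taken from the known tables [Kr, BP]; see also [KS, Table 3].

1. The spheres $SO_n/SO_{n-1}$ ($n=3$ or $n\ge5$), $Spin_7/G_2$ and $G_2/SL_3$.
2. $SL_n/SL_{n-1}$ and $SL_n/GL_{n-1}$, $n\ge3$.
3. $Sp_{2n}/(GL_1\times Sp_{2n-2})$ and $Sp_{2n}/(Sp_2\times Sp_{2n-2})$, $n\ge3$.
4. $Spin_8/G_2$.
5. $F_4/Spin_9$.
6. $SL_n/SO_n$ and $SL_{2n}/Sp_{2n}$ for $n\ge3$, and $E_6/F_4$.
7. $Sp_4/(GL_1\times Sp_2)$ and $Spin_9/Spin_7$.
8. $SO_{10}/(SO_2\times Spin_7)$, which is missing from the tables of [BG].
9. $SL_{2n+1}/Sp_{2n}$ and $SL_{2n+1}/(GL_1\cdot Sp_{2n})$, $n\ge2$.

Call $a\in\mathbb N^3$ a *triangle* if each entry is at most the sum of the other two. Call it *even* or *odd* according to the parity of $|a|=a_1+a_2+a_3$.

> **Theorem.**
>
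> **(a)** The rule (R) holds unconditionally for the spaces 1–6.
>
> **(b)** For the spaces 7, let $\theta$ be the highest weight of the vector representation $\mathbb C^5$ or $\mathbb C^9$. Then (R) fails exactly when $(\lambda,\mu,\nu)=(b_1\theta,b_2\theta,b_3\theta)$ with $b$ an odd triangle. For these triples its right side holds and its left side does not.
>
> **(c)** The rule (R) fails for the space 8.
>
> **(d)** For the spaces 9, the implication $\Rightarrow$ of (R) holds unconditionally.

Thus (i) is false for the spaces 7, and (ii) as stated could hold only if Stanley's conjecture were false. Parts (a) and (b) determine the product for every space covered by (i).

**What is not proved.** I do not prove the implication $\Leftarrow$ for the spaces 9, even assuming Stanley's conjecture. Its proof in [BG] uses the invalid step identified in §2, so I regard it as open.

### Earlier work and what is new

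The argument of [BG] compares $X$ with two auxiliary symmetric spaces, using group factorizations and isogenies of root data. It then identifies spherical functions with Jack polynomials and applies Stanley's Pieri rule or conjecture. I know of no later proof or correction.

Case 1 is classical, and case 2 is in [Ru, §12.4]. The rank one symmetric cases concern linearization of Jacobi polynomials, studied by Gasper [Ga]; see also [Ko]. Case 6 was conjectured by Ruitenburg [Rui] and derived from Stanley's conjecture by Graham and Hunziker [GH].

To my knowledge, parts (b) and (c) and the unconditional case 6 are new. The proofs use no Jack polynomials or formulas for spherical functions. The corrected statement (i) is proved entirely in §3, from a Gaussian integral and elementary counting. Using generating functions for triple products goes back to Schwinger [Sw]. Lemma 4 adapts to two variables the induction on symbols familiar from invariant differential operators [He].

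## 2. Counterexamples

For the spaces 7, the weight $\theta$ is itself a spherical root. It is $\alpha_1+\alpha_2$ for $Sp_4$ and $\alpha_1+\dots+\alpha_4$ for $Spin_9$ (cases Sph.A10 and Sph.A13 of [BG]). So $V_X(\theta)$ is the adjoint module of a simple factor of $G_X$, and it occurs in its own tensor square. The right side of (R) therefore holds for $\lambda=\mu=\nu=\theta$.

The left side fails. For $m=5,9$, the $SO_m$-module
$$\mathbb C^m\otimes\mathbb C^m=S^2_0\mathbb C^m\oplus\Lambda^2\mathbb C^m\oplus\mathbb C$$
does not contain $\mathbb C^m$.

This also contradicts [BG, Theorem 5.9], the reduction to two symmetric spaces. The last paragraph of its proof asserts that the two inclusions on the symmetric spaces come from one and the same inclusion on $X$. That does not follow. For $Spin_9/Spin_7$, the weight $\theta$ corresponds to the quadratic harmonics on $S^{15}$ and to the constants on $S^7$. Each of these lies in its own square, but $E(\theta)$ does not.

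For the space 8, the spherical roots are
$$\alpha_1,\quad \alpha_2+\alpha_3+\alpha_4,\quad \alpha_2+\alpha_3+\alpha_5,\quad \alpha_3+\alpha_4+\alpha_5,$$
of type $A_3\times A_1$. The highest root $\theta$ of $\mathfrak{so}_{10}$ occurs in $\mathbb C[X]$, since $K$ fixes the centre of $\mathfrak k$. It is the sum of the first three spherical roots, so $V_X(\theta)=\mathfrak{sl}_4$. Again the right side of (R) holds for $(\theta,\theta,\theta)$. But $E(\theta)^2$ is a quotient of $S^2\mathfrak{so}_{10}$, which does not contain $\mathfrak{so}_{10}$. This proves (c).

## 3. The spaces 1–4 and 7

### 3.1. The method

Say that $(\lambda_1,\lambda_2,\lambda_3)$ *occurs* if $\int f_1f_2f_3\ne0$ for some $f_i\in E(\lambda_i)$, the integral being over the compact form of $X$. By Schur orthogonality, $E(\nu)\subset E(\lambda)E(\mu)$ if and only if $(\lambda,\mu,\nu^*)$ occurs.

Record the coordinates of the three weights as vectors $a,b,c\in\mathbb N^3$. By the Clebsch–Gordan rule, the right side of (R) reads as follows.

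| $X$ | $\lambda_i$ | $\Delta^{\rm n}$ | Condition |
|---|---|---|---|
| spheres | $a_i\omega$ | $2\omega$ | $a$ is an even triangle |
| $SL_n/SL_{n-1}$ | $a_i\omega_1+b_i\omega_{n-1}$ | $\omega_1+\omega_{n-1}$ | $a+b$ is a triangle and $\sum a_i=\sum b_i$ |
| $Sp_{2n}/(GL_1\times Sp_{2n-2})$ | $a_i\omega_1+b_i\omega_2$, $a_i$ even | $2\alpha_1,\ \omega_2$ | $a/2$ and $a+2b$ are even triangles |
| $Spin_9/Spin_7$ | $a_i\omega_4+b_i\omega_1$ | $2\omega_4-\omega_1,\ \omega_1$ | $a$ and $a+2b$ are even triangles |
| $Spin_8/G_2$ | $a_i\omega_1+b_i\omega_3+c_i\omega_4$ | $\omega_1+\omega_3-\omega_4$ and its triality images | $a+b$, $a+c$, $b+c$ are even triangles |

The second spaces in 2 and 3 correspond to the subalgebras $a=b$ and $a=0$, with the same conditions.

In each case the compact form is a sphere, a quotient of a sphere, or $S^7\times S^7$. The highest weight vectors are monomials in a few linear and quadratic functions $\varphi_r$. Call any translate of the tuple $(\varphi_r)$ under the group, with its entries rescaled, a *frame*. Given three frames $(\varphi_{ri})_r$, $i=1,2,3$, and a standard Gaussian vector $x$, form the formal power series
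$$Z=\mathbb E\exp\sum_{r,i}t_{ri}\varphi_{ri}(x).$$

By homogeneity, the coefficients of $Z$ are positive multiples of the triple integrals of monomials in the three frames. An irreducible module is spanned by the translates of its highest weight vector. So a triple occurs if and only if its coefficient in $Z$ is nonzero for some three frames. This gives:

**Lemma 1.** *If for all frames the exponents of $\log Z$ lie in a monoid $\Gamma$, then only elements of $\Gamma$ occur. If for some three frames $\log Z$ has nonnegative coefficients, then every sum of exponents of its nonzero terms occurs.* ∎

Write $\langle\,,\rangle$ for the complex bilinear scalar product. For a vector $s$ and a symmetric operator $A$, completing the square gives
$$\log\mathbb E\exp\big(\langle s,x\rangle+\tfrac12\langle Ax,x\rangle\big)=\sum_{k\ge1}\frac{\operatorname{tr}A^k}{2k}+\frac12\sum_{k\ge0}\langle A^ks,s\rangle.\tag{1}$$
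This is a polynomial identity in each degree, so it holds for complex $s$ and $A$.

Fix $p_1,p_2,p_3\in\mathbb C^3$ with
$$\langle p_i,p_i\rangle=0,\qquad \langle p_i,p_j\rangle=1\quad(i\ne j).$$
They exist because this Gram matrix is nonsingular. Let $e_1,e_2,e_3$ be the standard basis of $\mathbb N^3$. The even triangles are exactly the sums of vectors $e_j+e_k$ with $j\ne k$.

### 3.2. Real and complex spheres

In case 1, $E(d\omega)$ is the space of spherical harmonics of degree $d$, so we may take $G=SO_n$. A frame is a function $\langle s,x\rangle$ with $s$ isotropic, and
$$\log Z=\sum_{i<j}t_it_j\langle s_i,s_j\rangle.$$
Taking $s_i=p_i$ shows that exactly the even triangles occur.

In case 2, a frame is a pair $(\langle u,z\rangle,\langle w,\bar z\rangle)$ of functions of $z\in\mathbb C^n$, with $\langle u,w\rangle=0$. For a standard complex Gaussian $z$,
$$\log Z=\sum_{i\ne j}t_it'_j\langle u_i,w_j\rangle.$$
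Take $u_i=w_i=p_i$. Then $(a;b)$ occurs exactly when it is a sum of vectors $(e_i;e_j)$ with $i\ne j$. By Hall's marriage theorem, this means
$$|a|=|b|\quad\text{and}\quad a_i+b_i\le|b|\ \text{ for all }i.\tag{2}$$
This is the condition in the table.

### 3.3. Quaternionic spheres

Let $\Gamma$ be the monoid generated by
$$(e_j+e_k;0),\qquad(0;e_j+e_k),\qquad(e_j+e_k;e_i),\qquad\text{where }\{i,j,k\}=\{1,2,3\}.$$
For each generator $(a;b)$, both $a$ and $a+2b$ are even triangles.

**Lemma 2.** *Suppose that $a$ and $a+2b$ are even triangles. Then $(a;b)\in\Gamma$ unless $a=0$ and $|b|$ is odd. In that case $(a;b)$ is not in $\Gamma$, but lies in $(0;1,1,1)+\Gamma$.*

*Proof.* Write $a=\sum m_i(e_j+e_k)$. The hypothesis on $a+2b$ says that $b_i\le b_j+b_k+m_i$. We need $c$ with $0\le c_i\le m_i$ such that $b-c$ is an even triangle.

If $b_i>b_j+b_k$ for some $i$, take $c=(b_i-b_j-b_k)e_i$. If $b$ is an even triangle, take $c=0$. If $b$ is an odd triangle, its three inequalities are strict, so each $b-e_i$ and also $b-(1,1,1)$ is an even triangle. Take $c=e_i$ if some $m_i>0$. Otherwise we are in the exceptional case. ∎

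Under $Sp_{2n}\times Sp_2$, the polynomial functions on $S^{4n-1}$ decompose as
$$\bigoplus_{d,e\ge0} V(d\omega_1+e\omega_2)\otimes S^d\mathbb C^2.$$
Identify the complexification of $\mathbb R^{4n}$ with $\mathbb C^{2n}\otimes\mathbb C^2$. A frame $(\ell,q)$ is given by an isotropic plane $L\subset\mathbb C^{2n}$ and a rank one tensor $s\in L\otimes\mathbb C^2$. Here $\ell=\langle s,x\rangle$, and $q$ is the determinant of the $2\times2$ matrix obtained by pairing $x$ with $L\otimes\mathbb C^2$.

The highest weight vector $\ell^dq^e$ is harmonic of degree $d+2e$, because $L\otimes\mathbb C^2$ is isotropic. So if $(a;b)$ occurs, then $a+2b$ is an even triangle by §3.2. By the Clebsch–Gordan rule for $Sp_2$, so is $a$.

For the converse, let $n\ge3$. Write $\mathbb C^{2n}=\mathbb C^n\otimes\mathbb C^2$ with $\mathbb C^n$ orthogonal, so that $\mathbb C^{4n}=\mathbb C^n\otimes\mathbb C^4$. The nonzero isotropic vectors of $\mathbb C^4=\mathbb C^2\otimes\mathbb C^2$ are the rank one tensors. Embed $\mathbb C^3$ isometrically in $\mathbb C^n$ and in $\mathbb C^4$. The planes $L_i=p_i\otimes\mathbb C^2$ then give frames with
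$$s_i=p_i\otimes p_i,\qquad A_i=p_ip_i^{\mathsf T}\otimes1.$$

Put $s=\sum t_is_i$ and $A=\sum t'_iA_i$ in (1). Every term is a positive multiple of a product of numbers $\langle p_i,p_j\rangle\in\{0,1\}$. For distinct $i,j,k$,
$$\langle s_j,s_k\rangle=\langle A_is_j,s_k\rangle=1,\qquad \operatorname{tr}A_jA_k=\operatorname{tr}A_1A_2A_3=4.$$
By Lemmas 1 and 2, $(a;b)$ occurs whenever $a$ and $a+2b$ are even triangles.

**Passing to $X$, for any $n\ge2$.** The triple integral is $Sp_2$-invariant. It therefore has the form $\tau\otimes\gamma$, where $\gamma$ spans the invariant trilinear forms on $S^{a_1}\mathbb C^2\otimes S^{a_2}\mathbb C^2\otimes S^{a_3}\mathbb C^2$. Functions on $Sp_{2n}/(GL_1\times Sp_{2n-2})$ correspond to the zero weight vectors of the $S^{a_i}\mathbb C^2$.

By Schur orthogonality, $\gamma$ is nonzero on these three vectors exactly when $a/2$ occurs for $SO_3/SO_2$. By §3.2, this means that $a/2$ is an even triangle. This proves case 3.

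### 3.4. Triality

In the remaining cases, $A=A(v)$ is Clifford multiplication on $\mathbb C^N$. Thus $A(v)^2=\langle v,v\rangle$ and $\operatorname{tr}A(v)=0$, and (1) becomes
$$\log Z=-\frac N4\log\big(1-\langle v,v\rangle\big)+\frac{\langle s,s\rangle+\langle A(v)s,s\rangle}{2\,(1-\langle v,v\rangle)}.\tag{3}$$

Expand $\langle v,v\rangle$, $\langle s,s\rangle$ and $\langle A(v)s,s\rangle$ in the variables $t_{ri}$. A term with two arguments from the same frame vanishes. Indeed, the sum of their highest weights is neither zero nor a weight of the third module. If the remaining coefficients are positive for some three frames, Lemma 1 shows that their exponents generate exactly the triples that occur.

For $Spin_8/G_2$, the compact form is $S^7\times S^7$ in the sum $S^+\oplus S^-$ of the half-spin modules. A frame is
$$\big(\langle A(v)x,y\rangle,\ \langle\xi,x\rangle,\ \langle\eta,y\rangle\big),$$
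where $v\in\mathbb C^8$, $\xi\in S^+$ and $\eta\in S^-$ are highest weight vectors for a common Borel subgroup. The coefficients to be made positive are
$$\langle v_i,v_j\rangle,\quad\langle\xi_i,\xi_j\rangle,\quad\langle\eta_i,\eta_j\rangle,\quad\langle A(v_i)\xi_j,\eta_k\rangle\qquad(i,j,k\text{ distinct}).\tag{4}$$

Lift the adjoint representation of $SL_3$ to $Spin_8$. Both half-spin modules then have weights $\frac12(\pm\alpha_1\pm\alpha_2\pm(\alpha_1+\alpha_2))$, so they too are adjoint modules. Identify all three modules with $\mathfrak{sl}_3$, with scalar product $\operatorname{tr}xy$. By $SL_3$-invariance,
$$\langle A(v)x,y\rangle=\kappa\operatorname{tr}(vxy)+\kappa'\operatorname{tr}(vyx)$$
for some constants $\kappa,\kappa'$.

For $v=\operatorname{diag}(1,1,-2)$ and $x=\operatorname{diag}(1,-1,0)$, this gives $A(v)x=(\kappa+\kappa')x$. Hence $(\kappa+\kappa')^2=\langle v,v\rangle=6$. After changing the sign of one identification if necessary, $\kappa+\kappa'=\sqrt6$.

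Take $v_i=\xi_i=\eta_i=p_ip_i^{\mathsf T}$. This rank one nilpotent matrix spans the only line in $\mathfrak{sl}_3$ stable under a certain Borel subgroup of $SL_3$. That subgroup maps into a Borel subgroup of $Spin_8$, so we have a frame. The numbers (4) are $1,1,1,\sqrt6$.

Thus a matrix with rows $a,b,c$ occurs exactly when it is a sum of permutation matrices and of a matrix whose rows are even triangles. Such matrices satisfy the condition in the table. The next lemma gives the converse and completes case 4.

**Lemma 3.** *Let $M\in\mathbb N^{3\times3}$, and suppose that the sum of any two distinct rows is an even triangle. Then there is a sum $P$ of permutation matrices such that the rows of $M-P$ are even triangles.*

*Proof.* Define the excesses $m_{ri}=M_{rj}+M_{rk}-M_{ri}$. They all have the same parity. Any two in a common line (row or column) have nonnegative sum. For columns this is the hypothesis, and for rows it follows from $M\ge0$.

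Let $h$ be the least of the six line sums of $m$. Then $h\ge0$, and $h$ has the parity of the excesses. Also $h+m_{ri}\ge0$, because its four terms split into two pairs, each in a common line.

Put $P_{ri}=\max\big(0,(h-m_{ri})/2\big)$. Every line sum of $P$ is at most $h$. For a line with one, two or three nonzero entries, this follows respectively from
$$h+m\ge0,\qquad m+m'\ge0,\qquad m+m'+m''\ge h.$$

Increase entries of $P$ until all line sums equal $h$. This is possible because a deficient row forces a deficient column. By König's theorem, $P$ is now a sum of $h$ permutation matrices. The excesses of $M-P$ are $m_{ri}-h+2P_{ri}$, which are even and nonnegative. So its rows are even triangles. ∎

### 3.5. The two exceptional spaces

Formula (3) applies to $Spin_9$ on $S^{15}$, with $v\in\mathbb C^9$. It also applies to $Sp_4\times Sp_2$ on $S^7$, with $v\in\mathbb C^5$. The remaining coefficients are
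$$\langle s_j,s_k\rangle,\qquad\langle v_j,v_k\rangle,\qquad\langle A(v_i)s_j,s_k\rangle,$$
and their exponents are the generators of $\Gamma$. We make them positive.

For $Spin_9$, take $v_i$ and $s_i=\xi_i+\eta_i$ from §3.4. These are frames. In standard coordinates, $v_i,\xi_i,\eta_i$ have weights $\varepsilon_1$, $\frac12(1,1,1,1)$ and $\frac12(1,1,1,-1)$. The root subgroup of $-\varepsilon_4$ fixes $v_i$ and moves $\xi_i$ to $\xi_i+\eta_i$. Positivity follows from that of (4).

For $Sp_4$, identify $\mathbb C^4$ with $S^3\mathbb C^2$, with symplectic form $(\sigma^3,\tau^3)\mapsto[\sigma,\tau]^3$, where $[\,,]$ is the determinant. Take $s_\sigma=\sigma^3\otimes\sigma$ and the isotropic plane $\sigma^2\cdot\mathbb C^2$. The corresponding operator $A_\sigma$ acts on $\mathbb C^4$ by $\tau^3\mapsto[\sigma,\tau]^2\sigma^2\tau$. Hence
$$\langle s_\tau,s_\rho\rangle=[\tau,\rho]^4,\qquad
\langle A_\sigma s_\tau,s_\rho\rangle=[\sigma,\tau]^2[\sigma,\rho]^2[\tau,\rho]^2.$$
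Evaluating the scalar $A_\sigma A_\tau+A_\tau A_\sigma$ on $\tau^3$ gives $2\langle v_\sigma,v_\tau\rangle=\frac13[\sigma,\tau]^4$. All these numbers are positive for three pairwise independent real vectors $\sigma,\tau,\rho$.

On both spheres, therefore, exactly the elements of $\Gamma$ occur. Lemma 2 and the passage to $X$ in §3.3 give (b).

## 4. The spaces 5 and 6

In this section $G$ may be any connected reductive group. Let $o$ be the base point of $X$, and let $\mathfrak p=T_o^*X=\mathfrak k^\perp\subset\mathfrak g$.

Let $\mathcal A$ be the algebra of $G$-invariant differential operators on $X\times X$ that preserve every subspace $E(\lambda)\otimes E(\mu)$. Their principal symbols at $(o,o)$ lie in $\mathbb C[\mathfrak p\oplus\mathfrak p]^K$. Since $\mathcal A$ contains the image of $U(\mathfrak g\oplus\mathfrak g)^G$, these symbols include the restrictions of all homogeneous $G$-invariant polynomials on $\mathfrak g\oplus\mathfrak g$.

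**Lemma 4.** *Suppose that the symbols of $\mathcal A$ generate $\mathbb C[\mathfrak p\oplus\mathfrak p]^K$. Then, for highest weights $\lambda,\mu,\nu$ of $\mathbb C[X]$,*
$$E(\nu)\subset E(\lambda)E(\mu)\iff V(\nu)\subset V(\lambda)\otimes V(\mu).$$

*Proof.* Only $\Leftarrow$ needs proof. Let $W=E(\lambda)\otimes E(\mu)$, and let $\phi:W\to E(\nu)$ be a surjective $G$-map.

The finite-dimensional space $W$ embeds in the jets of some finite order at $(o,o)$. Since $K$ is reductive, the $K$-invariant functional $F\mapsto\phi(F)(o)$ extends to a $K$-invariant functional $\delta$ on these jets.

The leading term of $\delta$ is a homogeneous element of $\mathbb C[\mathfrak p\oplus\mathfrak p]^K$. Symbols multiply, so by hypothesis it is the symbol of an element of $\mathcal A$. Subtracting and inducting on the order, we find $u\in\mathcal A$ with $\delta(F)=(uF)(o,o)$.

By equivariance, $\phi(F)(x)=(uF)(x,x)$ for all $x\in X$ and $F\in W$. Since $uF\in W$, this says that $\phi(F)\in E(\lambda)E(\mu)$. ∎

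### 4.1. The classical spaces

Consider first $GL_n/O_n$ and $GL_{2n}/Sp_{2n}$, where $\mathfrak p$ consists of the self-adjoint matrices. Orthogonal and symplectic invariants of matrices are generated by traces of words in the matrices and their adjoints [Pr]. On $\mathfrak p\oplus\mathfrak p$ these are traces of words in $x,y$, which are restrictions of $G$-invariants. So Lemma 4 applies.

Up to powers of the determinant, the highest weights are $2\alpha$ in the first case and $\alpha\cup\alpha=(\alpha_1,\alpha_1,\alpha_2,\alpha_2,\dots)$ in the second. Here $\alpha$ is a partition with at most $n$ parts.

As observed in [GH], the Littlewood–Richardson coefficients satisfy
$$c_{2\alpha,2\beta}^{2\gamma}\ne0\iff c_{\alpha\beta}^{\gamma}\ne0\iff c_{\alpha\cup\alpha,\,\beta\cup\beta}^{\gamma\cup\gamma}\ne0.$$
The first equivalence is the saturation theorem [KT]. The second follows from it by transposing all partitions.

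So in both cases the product of the components indexed by $\alpha$ and $\beta$ contains the one indexed by $\gamma$ exactly when $c_{\alpha\beta}^\gamma\ne0$. Restriction to $SL_n/SO_n$ or $SL_{2n}/Sp_{2n}$ is a surjective algebra map that takes each component isomorphically onto a component. This gives (R), with $G_X=SL_n$.

### 4.2. The exceptional groups

We use two facts from Schwarz's tables [Sch].

- The invariants of $Spin_9$ on $\mathbb C^{16}\oplus\mathbb C^{16}$ are generated by the three scalar products and one invariant of bidegree $(2,2)$.
- The invariants of $F_4$ on $\mathbb C^{26}\oplus\mathbb C^{26}$ are generated by the three scalar products, the four polarizations of the cubic form, and one invariant of bidegree $(2,2)$.

Recall also that the triples with $(V(\lambda_1)\otimes V(\lambda_2)\otimes V(\lambda_3))^G\ne0$ form a monoid $T(G)$. This follows by multiplying invariant sections on $(G/B)^3$.

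**The space $F_4/Spin_9$.** Here $\mathfrak p=\mathbb C^{16}$. The quartic $\langle[x,y],[x,y]\rangle$ is not a polynomial in the scalar products, because the octonionic plane does not have constant curvature. So it serves as the last generator, and Lemma 4 applies.

If $(a_i\omega_4)_i\in T(F_4)$, comparison of highest weights shows that $a$ is a triangle. Conversely, triangles are sums of vectors $e_j+e_k$ and $(1,1,1)$. These are realized by the quadratic and cubic forms on $V(\omega_4)$. Since $\Delta^{\rm n}=\{\omega_4\}$, this is (R).

**The space $E_6/F_4$.** The highest weights form the monoid $\mathbb N\omega_1+\mathbb N\omega_6$, and $G_X=SL_3$ has fundamental weights $\omega_1,\omega_6$. The space $\mathfrak p$ is the traceless part of the Albert algebra.

The last generator can be taken to be $\operatorname{tr}(x^2\circ y^2)$. Indeed, for $x=\operatorname{diag}(1,-1,0)$ it distinguishes $y=E_{12}+E_{21}$ from $y=E_{13}+E_{31}$, while the scalar products do not.

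Invariants of $x$ alone or of $y$ alone are symbols of invariant differential operators on $X$. The other generators can be chosen of the form $\langle P(x),Q(y)\rangle$, where each of $P,Q:\mathfrak p\to\mathfrak p\subset\mathfrak g$ is the identity or the traceless part of the square.

The $K$-equivariant map $P$ extends to a $G$-equivariant map $T^*X\to\mathfrak g$. By complete reducibility, there is an equivariant linear family of differential operators $D^P_\xi$ on $X$, for $\xi\in\mathfrak g$, with symbols $\langle\xi,P\rangle$.

If $D^P_\xi$ has a nonzero component $E(\lambda)\to E(\lambda')$, then $V(\lambda')\subset\mathfrak g\otimes V(\lambda)$. So $\lambda'-\lambda$ is zero or a root. But for integers $d,e$,
$$\|d\omega_1+e\omega_6\|^2=\tfrac43(d^2+de+e^2)\ne2.$$
Hence $D^P_\xi$ preserves every $E(\lambda)$. The sum $\sum_\xi D^P_\xi\otimes D^Q_\xi$ over an orthonormal basis of $\mathfrak g$ therefore lies in $\mathcal A$. Its symbol is $\langle P(x),Q(y)\rangle$, so Lemma 4 applies.

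It remains to show that weights $\lambda_i=a_i\omega_1+b_i\omega_6$ form a triple in $T(E_6)$ exactly when they form one in $T(SL_3)$. We show that both conditions mean that $(a;b)$ is a sum of the vectors
$$(e_i;e_j)\ \ (i\ne j),\qquad(1,1,1;0),\qquad(0;1,1,1).$$
For both groups these vectors are realized, by the duality pairing and the determinants.

Conversely, take a triple for either group. The action of the centre gives $|a|-|b|=3r$ with $r\in\mathbb Z$. By duality, assume $r\ge0$. For $\{i,j,k\}=\{1,2,3\}$, the difference $\pi=\lambda_k^*-\lambda_j$ is a weight of $V(\lambda_i)$. In both groups $\omega_6-\omega_1$ is Weyl conjugate to $\omega_1$. Therefore
$$(\pi,\omega_6-\omega_1)\le(\lambda_i,\omega_1),\qquad(\pi,\omega_6)\le(\lambda_i,\omega_6).$$

The Gram matrix of $\omega_1,\omega_6$ is proportional to $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. The two inequalities thus read
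$$a_i\ge r,\qquad a_k-r+b_k\le|b|.$$
So $(a-(r,r,r);b)$ is nonnegative and satisfies (2). It is therefore a sum of vectors $(e_i;e_j)$ with $i\ne j$. This completes (a).

## 5. The spaces 9

It suffices to treat $X=SL_{2n+1}/Sp_{2n}$, since the other space has the same spherical roots and its coordinate ring is a subalgebra. The spherical roots are $\varepsilon_i-\varepsilon_{i+2}$, so $G_X=S(GL_{n+1}\times GL_n)$. A partition $\lambda$ corresponds to the pair
$$\lambda^{\rm o}=(\lambda_1,\lambda_3,\dots),\qquad\lambda^{\rm e}=(\lambda_2,\lambda_4,\dots).$$

Let $V=\mathbb C^{2n+1}$. Setting the Pfaffian equal to $1$ presents $\mathbb C[X]$ as a quotient of
$$B=\operatorname{Sym}\Lambda^2(V\oplus\mathbb C)=\operatorname{Sym}\Lambda^2V\otimes\operatorname{Sym}V=\bigoplus_\lambda S_\lambda V.$$
Each summand maps isomorphically onto a component of $\mathbb C[X]$.

By the branching rule, $S_\lambda V$ lies in $S_{\lambda^{\rm o}\cup\lambda^{\rm o}}(V\oplus\mathbb C)$. By the classical Pieri rule, it also lies in $S_{\lambda^{\rm e}\cup\lambda^{\rm e}}V\otimes\operatorname{Sym}V$. Moreover,
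$$\operatorname{Sym}\Lambda^2V\subset\operatorname{Sym}\Lambda^2(V\oplus\mathbb C)\subset\mathbb C[GL_{2n+2}/Sp_{2n+2}].$$

So if $S_\nu V\subset S_\lambda V\cdot S_\mu V$ in $B$, two applications of §4.1 give
$$c_{\lambda^{\rm o}\mu^{\rm o}}^{\nu^{\rm o}}\ne0\quad\text{and}\quad c_{\lambda^{\rm e}\mu^{\rm e}}^{\nu^{\rm e}}\ne0.$$
This gives the right side of (R) and proves (d). ∎
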